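# Interaction-induced single-charge pumping in the Rice-Mele Hubbard model at every repulsion and every staggered field

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical and experimental work indicates that a Hubbard repulsion displaces the singularities of the two-component Rice-Mele model, so that a cycle which is trivial for free fermions can pump a single charge. We prove this effect for the model with a staggered magnetic field $b$, for every repulsion $U>0$ and every $b>0$, with no condition relating either to the hopping $J$. The main step is a size-independent gap for staggered potentials $|\Delta|<b/2+Ub/(48J+3b)$. This region extends beyond the free critical point $|\Delta|=b/2$, where the Lee-Yang positivity condition ends. We obtain fixed cycles that pump zero, one, and again zero charges as $U$ grows. In the thermodynamic limit, the real-time error is smaller than any inverse power of the period. The SU(2)-symmetric case $b=0$ is not covered.

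## I. Introduction

A Thouless pump transports an integer charge when a gapped system is driven slowly around a degeneracy [1,2]. Optical superlattices realize such pumps with tunable interactions. This makes it possible to ask whether interactions can create quantized transport where free particles show none.

Bertok, Heidrich-Meisner, and Aligia [3] proposed a mechanism in the spinful Rice-Mele model [4]. A repulsion splits the degeneracy at the origin of the $\Delta$-$\delta$ plane, where $\Delta$ is the staggered potential and $\delta$ the dimerization. A cycle around one of the two resulting points pumps one charge. Their evidence consists of Lanczos calculations for up to twelve sites and matrix-product-state simulations, at $U=4J$.

Experiments have since observed both the loss of pumping at strong repulsion [5] and an interaction-induced single-charge pump [6]. With SU(2) symmetry the cycle crosses a line of gapless spin excitations, and quantization deteriorates after the first cycle [6–8]. Proposed ways to stabilize Hubbard pumps include longer-range repulsion [9] and a staggered magnetic field [3].

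For the staggered field, the relevant question is whether the interaction moves the singularities. Free fermions in a field $b$ are already critical at $\Delta=\pm b/2$. The staggered-field cycle of Ref. [3] crosses $\delta=0$ at $\Delta=0.24J<b/2=0.25J$, so it also pumps at $U=0$. An interaction-induced pump needs a gap at some $\Delta>b/2$, on the Mott side of the displaced singularity.

Existing rigorous methods do not give this gap in general. Stability theorems require weak hopping [10] or an interaction that is small compared with the free gap [11]. Rayudu, Misawa, Zhao, and Takahashi recently proved a Lee-Yang theorem for interacting fermions that includes the repulsive Hubbard model on bipartite graphs [12]. Lee-Yang properties are also known to yield gaps proportional to the field [13,14]. For the present model, however, the Lee-Yang condition that both spin species have positive mass is $|\Delta|<b/2$. We claim no novelty inside this strip, where the pump has the same topology as at $U=0$.

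Our main result is that every repulsion extends the gapped Mott region strictly beyond this strip, by an explicit amount that grows linearly in $U$. This proves interaction-induced pumping for all $U>0$ and $b>0$. It includes fields far below the exchange scale $J^2/U$. The new ingredient is a zero-free domain in which the Lee-Yang radius of one spin species can be traded for that of the other. On this domain, the repulsion compensates a negative mass.

Section II defines the model and Sec. III the observables. Section IV treats real-time pumping, energy gaps, and Berry phases, in that order. Section V discusses the scope of the results. The gap estimates are proved in the two appendices.

## II. Model

On a ring with an even number $L\ge4$ of sites, we consider

$$
H=-\sum_{j,\alpha}t_j\big(c^\dagger_{j\alpha}c_{j+1,\alpha}+\mathrm{h.c.}\big)+\sum_j(-1)^j\big(\Delta n_j+bS^z_j\big)+U\sum_j\big(n_{j\uparrow}-\tfrac12\big)\big(n_{j\downarrow}-\tfrac12\big),\tag{1}
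$$

where $t_j=J[1+(-1)^j\delta]$, $J>0$, $|\delta|\le1$, $U\ge0$, and $b>0$. Up to a chemical potential, this is the Hamiltonian $\hat H_{\rm IHB}$ of Ref. [3]. A spin flip reverses $b$. A spin flip combined with a translation by one site reverses $\Delta$ and $\delta$ at fixed $b$.

We measure occupations relative to the Néel state, with $\uparrow$ on odd sites and $\downarrow$ on even sites. Define

$$
(a_j,d_j)=\begin{cases}(c_{j\uparrow},\,c^\dagger_{j\downarrow}),& j\text{ even},\\ (c^\dagger_{j\uparrow},\,c_{j\downarrow}),& j\text{ odd},\end{cases}
\qquad x_j=a_j^\dagger a_j,\quad y_j=d_j^\dagger d_j .
$$

Up to a constant,

$$
H=K_x+K_y+\sum_j\Big[m_xx_j+m_yy_j+\frac u2(x_j+y_j-2x_jy_j)\Big],\tag{2}
$$

with

$$
m_x=b/2+\Delta,\qquad m_y=b/2-\Delta,\qquad u=U.\tag{3}
$$

The hopping becomes pair creation,

$$
K_x=\sum_{j\ \rm even,\ k\ odd}\big(A_{jk}a_j^\dagger a_k^\dagger+\mathrm{h.c.}\big),
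$$

and $K_y$ has the same form with $d$ in place of $a$. For both species, the absolute row and column sums of the pairing matrix are at most $w=2J$.

Exchanging $d_j$ and $d_j^\dagger$ takes the band insulator with doubly occupied odd sites as the vacuum. Equation (2) then holds with

$$
m_x=\Delta+b/2,\qquad m_y=\Delta-b/2,\qquad u=-U.\tag{4}
$$

Throughout, $\Delta E$ denotes the gap above the ground state in the full Fock space. It therefore controls charge, spin, and neutral excitations together.

## III. Methods and observables

A pump cycle is a smooth closed path $\theta\mapsto(\Delta,\delta)$, $0\le\theta\le2\pi$, that is constant near its endpoints. We count windings clockwise, with $\Delta$ horizontal and $\delta$ vertical. Transport is measured across the bond from site $L$ to site $1$.

### A. Instantaneous measures

Twist the hopping of species $\alpha$ on this bond by a phase $\phi$. Let $\gamma_\alpha(\theta)$ be the Berry phase of the ground state as $\phi$ increases by $2\pi$. If the ground state is unique for all $(\theta,\phi)$, then

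$$
\Delta Q_\alpha=\frac1{2\pi}\oint d\gamma_\alpha
$$

is a Chern number. With the usual sign convention, it equals the twist-averaged adiabatic transport of species $\alpha$ [2].

### B. Real-time evolution

Start in the ground state and set $\theta=2\pi t/T$. Let $Q_\alpha(T,L)$ be the integrated current of species $\alpha$ at zero twist.

Let $Q^\parallel_\alpha(L)$ be the charge transported by the quasi-adiabatic evolution. This evolution carries the ground state along the cycle and has a generator of the form $\int dt\,\mathcal W(t)e^{itH}(\partial_\theta H)e^{-itH}$, with a rapidly decaying function $\mathcal W$.

We use two published results. Both apply to smooth cycles of finite-range, charge-conserving Hamiltonians with a unique ground state and a gap bounded below uniformly in $L$.

1. $Q^\parallel_\alpha$ lies within $O(L^{-\infty})$ of an integer. The bound depends only on the gap and the local norms of the interaction and its derivatives [15].
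2. $Q_\alpha(T,L)=Q^\parallel_\alpha(L)+O(T^{-\infty})+O_T(L^{-\infty})$, where the first error is uniform in $L$ [16].

Here $O(T^{-\infty})$ means $O(T^{-k})$ for every $k$. Reference [16] is formulated for a two-dimensional torus driven along one line. It applies after placing our chain on that line and filling the rest of the torus with decoupled gapped sites.

## IV. Results

### A. Real-time pumping

Define

$$
\Delta_-=\frac b2+\frac{Ub}{48J+3b},\qquad \Delta_+=\frac{U+b}2+2\sqrt{2UJ},\tag{5}
$$

and the two rectangles

$$
\mathcal R_\pm=\{(\Delta,\delta):\ \Delta_-\le\pm\Delta\le\Delta_+,\ |\delta|\le\delta_0\}.
$$

**Theorem 1.** *For all $J>0$, $U\ge0$, and $b>0$, there is a $\delta_0<1$ with the following property. Suppose a pump cycle avoids $\mathcal R_+$ and $\mathcal R_-$ and winds around them $n_+$ and $n_-$ times. Then, for every $L$,*

$$
\Delta Q_\downarrow=n_+,\qquad \Delta Q_\uparrow=n_- .
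$$

*In real time,*

$$
\limsup_{L\to\infty}\big(|Q_\downarrow(T,L)-n_+|+|Q_\uparrow(T,L)-n_-|\big)=O(T^{-\infty}).
$$

The theorem also covers any fixed number of repetitions of a cycle. A nonzero Chern number forces a degeneracy inside each rectangle, for every $L$ and at some twist. Since $\Delta_->b/2$ whenever $U>0$, the singularities have moved strictly outward from their free positions.

**Corollary.** *Given any $U_0>0$ and $b>0$, choose*

$$
b/2<\Delta_1<\Delta_-(U_0),\qquad \Delta_2>\Delta_+(U_0).
$$

*Let $\mathcal C$ be the boundary of $[\Delta_1,\Delta_2]\times[-1,1]$, traversed clockwise with smooth stops at the corners. This fixed cycle pumps*

- *no charge at $U=0$ and at all sufficiently small $U$;*
- *exactly one charge at $U=U_0$;*
- *no charge for $U>(48J+3b)(\Delta_2-b/2)/b$.*

*Proof.* In the first case $\Delta_+<\Delta_1$. In the second, $\mathcal C$ encloses $\mathcal R_+$ only. In the third, $\Delta_->\Delta_2$. Apply Theorem 1. ∎

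The same re-entrant sequence was measured, without a field, in Ref. [6].

### B. Energy gaps

**Theorem 2.** *In each region below, for all $L$ and all twists, the ground state of Eq. (1) is unique and has $N_\uparrow=N_\downarrow=L/2$.*

*(a) If $|\Delta|<\Delta_-$, then*

$$
\Delta E\ge\frac b4\Big(1-\frac{|\Delta|}{\Delta_-}\Big).
$$

*(b) If $|\Delta|>\Delta_+$, then $\Delta E\ge|\Delta|-\Delta_+$.*

*(c) There is a $\delta_0<1$ such that $\Delta E$ has a positive, $L$-independent lower bound for $\delta_0\le|\delta|\le1$ and $|\Delta|\le\Delta_++J$.*

*Parts (a) and (b) hold for arbitrary complex, spin-dependent hoppings with $|t_{j-1}|+|t_j|\le2J$.*

Part (c) is perturbative and is proved in Appendix B. Parts (a) and (b) follow from the next criterion, which is proved in Appendix A.

**Proposition.** *For the Hamiltonian (2), choose $\sigma>0$, $0\le\kappa\le1$, and $g>0$. Set*

$$
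s=w\sinh\sigma,\qquad p=m_x-s-g,\qquad q=m_y-\kappa s-g .
$$

*Assume one of the following conditions:*

*(i) $u\ge0$, $\ p>0$, $\ \kappa p+q>0$, and $\ q+\frac u2\tanh\frac\sigma2>0$;*

*(ii) $u\le0$, $\ \kappa=1$, and $\ \min(p,q)>\frac{|u|}2\coth\frac\sigma2$.*

*Then the ground state is unique, has nonzero overlap with the vacuum, and has gap $\Delta E\ge g$.*

Condition (i) allows $m_y<0$ as soon as $u>0$. It also recovers the exact boundary of the Néel region in both solvable limits. For $U=0$, taking $\sigma\to0$ gives $|\Delta|<b/2$. For $w=0$, taking $\kappa=1$ and $\sigma\to\infty$ gives $|\Delta|<(U+b)/2$.

*Proof of Theorem 2(a).* By symmetry, take $\Delta\ge0$ and use Eq. (3). Put

$$
\epsilon=\Delta_--\frac b2,\qquad \kappa=\frac{\epsilon}{\Delta_-},\qquad s=\frac b4,\qquad g_0=\frac b4\Big(1-\frac\Delta{\Delta_-}\Big).
$$

For $0<g<g_0$ we have $p>0$ and

$$
\kappa p+q=2g_0-(1+\kappa)g>0 .
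$$

Since $\sinh\sigma=b/(8J)$,

$$
\frac U2\tanh\frac\sigma2\ge\frac U2\,\frac{\sinh\sigma}{2+\sinh\sigma}=\frac32\epsilon .
$$

Also $\kappa s\le\epsilon/2$, because $\Delta_-\ge b/2$. Hence

$$
q+\frac U2\tanh\frac\sigma2\ge\Delta_--\Delta-g\ge2g_0-g>0 .
$$

Condition (i) holds, and we let $g\to g_0$. ∎

*Proof of Theorem 2(b).* Take $\Delta>0$, use Eq. (4), and write $e^\sigma=1+z$. Then $\sinh\sigma\le z$ and $\coth(\sigma/2)=1+2/z$. Condition (ii) therefore holds if

$$
g<\Delta-\frac{U+b}2-2Jz-\frac Uz .
$$

Optimizing over $z>0$ gives the claim. ∎

### C. Berry phases and proof of Theorem 1

By Theorem 2, the gap is uniform on compact sets that avoid $\mathcal R_\pm$.

Deform a cycle smoothly through uniformly gapped cycles. The Chern numbers $\Delta Q_\alpha$ do not change. The charge $Q^\parallel_\alpha$ varies continuously and stays within $O(L^{-\infty})$ of an integer. For large $L$, that integer cannot change either. It thus suffices to evaluate both quantities on one convenient deformation.

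First move the cycle onto the graph formed by the lines $\delta=\pm1$ and the three vertical segments at $\Delta=0$ and $\Delta=\pm(\Delta_++J)$.

Next regard the even and odd hoppings $(t_e,t_o)$ as independent. Each vertical segment joins $(2J,0)$ to $(0,2J)$. Parts (a) and (b) of Theorem 2 hold on the whole triangle $t_e,t_o\ge0$, $t_e+t_o\le2J$. We can therefore push each segment onto the two sides that meet at $t_e=t_o=0$.

The cycle now consists of legs between three atomic points. On each leg, only the even bonds or only the odd bonds are present. The ground states at the atomic points are:

| Point | Ground state | $(n_{1\uparrow},n_{1\downarrow})$ |
|---|---|---|
| $B_-$, at $\Delta<-\Delta_+$ | even sites doubly occupied | $(0,0)$ |
| $N$, at $\Delta=0$ | Néel state | $(1,0)$ |
| $B_+$, at $\Delta>\Delta_+$ | odd sites doubly occupied | $(1,1)$ |

On each leg, both $H$ and the quasi-adiabatic generator are sums over disjoint dimers. The measured bond $(L,1)$ is even, so nothing crosses it on an odd-bond leg. On an even-bond leg, site 1 is connected only to site $L$. The transported charge is then the change of $\langle n_{1\alpha}\rangle$, for every twist.

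The net number of traversals of the even-bond leg $N\to B_+$ is $n_+$, and each transports one $\downarrow$ fermion. The net number for $B_-\to N$ is $n_-$, and each transports one $\uparrow$ fermion. This evaluates $\Delta Q_\alpha$ and $Q_\alpha^\parallel$. The second result quoted in Sec. III B gives the real-time statement. ∎

## V. Summary and discussion

We have proved that an arbitrarily weak repulsion displaces the singularities of the Rice-Mele model in an arbitrarily weak staggered field. The displacement turns a trivial cycle into a single-charge pump that is quantized in the thermodynamic limit.

The spin current that accompanies this pump [3] can be cancelled. The proof of Theorem 2(b) applies to every field between $-b$ and $b$, so the field can be reversed at $\Delta=\Delta_2$ without closing the gap. Run $\mathcal C$ once with each sign of the field. The deformation in Sec. IV C shows that the first pass transports one $\downarrow$ fermion and the second one $\uparrow$ fermion. The pump then moves one charge per pass and no net spin.

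The proof of the Proposition does not use one-dimensionality. It applies to any bipartite graph, with $w$ the largest sum of absolute hoppings at a site. Theorem 2(a) also survives the Ising term of Ref. [3], for every $J_z\ge0$ (Appendix A 3).

The results have three limitations.

1. The constants are conservative. At $U=4J$ and $b=J/2$, they give $\Delta_-\approx0.29J$ and $\Delta_+\approx7.9J$, and $\delta_0$ is not explicit.
2. We do not prove that the singular set inside each rectangle is a single point.
3. Both $\Delta_-$ and the gap bound vanish as $b\to0$. At $b=0$, spin-flip symmetry forces $Q_\uparrow=Q_\downarrow$, so a cycle with a unique, uniformly gapped ground state pumps an even charge. The field therefore cannot be dropped from our theorems. The accuracy of pumping through the spin-gapless line at $b=0$ remains open.

## Appendix A: Proof of the Proposition

We construct a class of linear functionals that imaginary-time evolution preserves, and show that the evolution contracts this class. The contraction argument follows the complex-cone method of Rugh and Dubois [17,18]. Related gap arguments for Lee-Yang spin systems appear in Refs. [13,14,19]. What takes us beyond positive masses is the domain (A1), together with the on-site lemma below.

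### 1. Test vectors

Add $L/2$ even and $L/2$ odd spectator sites, each with an $a$ and a $d$ mode, on which $H$ does not act. They will let us treat all charge sectors at once. For matrices $W,W'$ with rows indexed by even sites and columns by odd sites, let

$$
|W,W'\rangle=\exp\Big(\sum_{j,k}W_{jk}a_j^\dagger a_k^\dagger+\sum_{j,k}W'_{jk}d_j^\dagger d_k^\dagger\Big)|0\rangle .
$$

Define

$$
\Omega=\bigcup_{|\rho|\le\sigma/2}\big\{(\xi,\eta)\in\mathbb C^2:\ |\xi|\le e^{\rho},\ |\eta|\le e^{-\kappa\rho}\big\}.\tag{A1}
$$

Let $\mathcal T$ be the set of vectors

$$
\prod_{j\ \rm physical}\xi_j^{x_j}\eta_j^{y_j}\,|W,W'\rangle,\qquad \|W\|,\|W'\|\le1,\quad(\xi_j,\eta_j)\in\Omega,
$$

where $\|\cdot\|$ is the operator norm. This set has three properties.

- It is compact, and every element has vacuum component 1. It is invariant under $\zeta^{\mathcal N}$ for $|\zeta|\le1$, where $\mathcal N=\sum_{j\ \rm physical}(x_j+y_j)$.
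- Its elements are exactly the vectors $|RWR,R'W'R'\rangle$ with $\|W\|,\|W'\|\le1$. Here $R=\mathrm{diag}(e^{\rho_j})$ and $R'=\mathrm{diag}(e^{-\kappa\rho_j})$, with $|\rho_j|\le\sigma/2$ and $\rho_j=0$ on spectators. Indeed, $\xi_j^{x_j}$ rescales the row or column $j$ of $W$.
- It spans the balanced sector, in which each species has equally many excitations on even and odd sites. Up to signs, the components of $|W,W'\rangle$ are products of a minor of $W$ and a minor of $W'$. These polynomials are linearly independent.

Call a linear functional $\ell$ *zero-free* if it vanishes nowhere on $\mathcal T$. Call an operator $M$ *admissible* if $\ell M$ is zero-free whenever $\ell$ is.

Split $H=H_1+\sum_jh_j+g\mathcal N$, where all sums run over physical sites and

$$
H_1=K_x+s\sum_jx_j+K_y+\kappa s\sum_jy_j,\qquad h_j=px_j+qy_j+\frac u2(x_j+y_j-2x_jy_j).
$$

We show that $e^{-\tau H_1}$ and $e^{-\tau h_j}$ are admissible for all $\tau\ge0$.

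### 2. Hopping

Consider one species, and write $|Z\rangle=\exp(\sum Z_{jk}a_j^\dagger a_k^\dagger)|0\rangle$. The anticommutation relations give

$$
a_ka_j|Z\rangle=\Big(Z_{jk}-\sum_{j',k'}Z_{j'k}Z_{jk'}a^\dagger_{j'}a^\dagger_{k'}\Big)|Z\rangle .
$$

Consequently, $e^{-\tau(K_x+s\sum x_j)}|Z\rangle=C(\tau)|Z(\tau)\rangle$, with

$$
\dot Z=-A-s(\Pi Z+Z\Pi)+ZA^\dagger Z,\qquad \dot C=-\mathrm{tr}(A^\dagger Z)\,C .
$$

Here $\Pi$ projects onto physical sites. Substituting $Z=RWR$ gives

$$
\dot W=-A_--s(\Pi W+W\Pi)+WA_+^\dagger W,\qquad (A_\pm)_{jk}=A_{jk}e^{\pm(\rho_j+\rho_k)}.
$$

The row and column sums of $A$ imply $\|A_+-A_-\|\le2w\sinh\sigma=2s$.

Suppose $\|W\|=1$, and let $l,r$ be unit vectors with $Wr=l$ and $W^\dagger l=r$. Then

$$
\mathrm{Re}\,l^\dagger\dot Wr=-s\big(\|\Pi l\|^2+\|\Pi r\|^2\big)+\mathrm{Re}\,l^\dagger(A_+-A_-)r\le-s\big(\|\Pi l\|-\|\Pi r\|\big)^2\le0 .
$$

Adding $-\varepsilon W$ to the equation makes this strictly negative, so the unit ball is invariant. Letting $\varepsilon\to0$ gives invariance for the original equation. In particular, the solution exists for all $\tau\ge0$ and $C(\tau)\ne0$.

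The same argument applies to the second species, since $w\sinh(\kappa\sigma)\le\kappa s$. Thus $e^{-\tau H_1}$ maps each test vector to a nonzero multiple of a test vector, and is admissible.

### 3. On-site interaction

Fix all parameters of a test vector except $(\xi_j,\eta_j)$. A zero-free functional then gives, after normalization, a polynomial

$$
P(\xi,\eta)=1+z_1\xi+z_2\eta+z_3\xi\eta
$$

without zeros in $\Omega$. Composition with $e^{-\tau h_j}$ evolves its coefficients by

$$
\dot z_1=-(p+u/2)z_1,\qquad \dot z_2=-(q+u/2)z_2,\qquad \dot z_3=-(p+q)z_3.\tag{A2}
$$

Admissibility of $e^{-\tau h_j}$ therefore follows from the next lemma.

**Lemma.** *Under condition (i) or (ii), the flow (A2) preserves the absence of zeros in $\Omega$.*

*Proof.* Rescale $\xi$ and $\eta$ so that the union in Eq. (A1) runs over $0\le\rho\le\sigma$. This does not change Eq. (A2).

Initially $|z_1|<e^{-\sigma}$. This persists, because $p+u/2>0$ under either condition. Put

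$$
f(\xi)=\frac{z_2+z_3\xi}{1+z_1\xi},\qquad \mu(\rho)=\log\max_{|\xi|\le e^\rho}|f(\xi)|-\kappa\rho .
$$

The polynomial has no zero in $\Omega$ exactly when $\mu<0$ on $[0,\sigma]$. By the three-circles theorem, $\mu$ is convex.

Suppose there is a first time at which the property fails. At that time $\mu\le0$, and $\mu(\rho)=0$ at one of the endpoints $\rho=0$ or $\rho=\sigma$. Choose $\xi_0$ with $|\xi_0|=e^\rho$ and $|f(\xi_0)|=e^{\kappa\rho}$. Since $|f(\xi_0)|$ was smaller at earlier times,

$$
\partial_\tau\log|f(\xi_0)|\ge0.\tag{A3}
$$

Define

$$
\lambda=\frac{\xi_0f'(\xi_0)}{f(\xi_0)},\qquad c=\frac{z_1\xi_0}{1+z_1\xi_0},\qquad \Lambda=1-\lambda-2\,\mathrm{Re}\,c .
$$

The number $\lambda$ is real, because $\xi_0$ maximizes $|f|$ on its circle. Radial differentiation, using $\mu\le0$ and the maximum principle, gives

$$
0\le\lambda\le\kappa\quad\text{if }\rho=0,\qquad \lambda\ge\kappa\quad\text{if }\rho=\sigma .
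$$

Using $z_3\xi_0/(z_2+z_3\xi_0)=\lambda+c$ in Eq. (A2), we find

$$
\partial_\tau\log|f(\xi_0)|=-\Big(q+p\lambda+\frac u2\Lambda\Big).\tag{A4}
$$

It remains to bound $\Lambda$. The function

$$
F(z)=\frac{f(\xi_0z)}{f(\xi_0)}=1+\frac{\lambda(z-1)}{1+c(z-1)}
$$

satisfies $|F(z)|\le S$ for $|z|\le S$. Here $S=e^\sigma$ if $\rho=0$, because $\kappa\le1$, and $S=1$ if $\rho=\sigma$.

The map $z\mapsto1/(z-1)$ sends the disc $|z|\le S$ onto the complement of the open disc $D$ with diameter $(-1/(S+1),\,1/(S-1))$. For $S=1$, $D$ is the half-plane $\mathrm{Re}\,z>-1/2$.

For $\lambda>0$ we have

$$
\frac1{F(z)-1}=\frac1\lambda\Big(\frac1{z-1}+c\Big).
$$

The bound on $F$ thus implies $\lambda D\subset D+c$. Comparing the extreme real parts of these two sets gives

$$
-\frac{1-\lambda}{S-1}\le\mathrm{Re}\,c\le\frac{1-\lambda}{S+1},
$$

where the lower bound is omitted for $S=1$. For $\lambda=0$, the same bounds follow directly from $|z_1\xi_0|\le1/S$. Therefore

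$$
(1-\lambda)\tanh\frac\sigma2\le\Lambda\le(1-\lambda)\coth\frac\sigma2\quad\text{if }\rho=0,\qquad \Lambda\ge0\quad\text{if }\rho=\sigma .
$$

We now show that the bracket in Eq. (A4) is positive in every case.

- *Condition (i), $\rho=0$.* The bracket is at least $q+p\lambda+\frac u2(1-\lambda)\tanh\frac\sigma2$. This is affine in $\lambda$ and positive at both $\lambda=0$ and $\lambda=\kappa$.
- *Condition (i), $\rho=\sigma$.* The bracket is at least $q+\kappa p>0$.
- *Condition (ii), $\rho=0$.* The bracket is at least $q+p\lambda-\frac{|u|}2(1-\lambda)\coth\frac\sigma2>0$.
- *Condition (ii), $\rho=\sigma$.* Since $\kappa=1$, the exchange $\xi\leftrightarrow\eta$, $p\leftrightarrow q$ reduces this to the preceding case.

Each case contradicts Eq. (A3). ∎

In the variables of Eq. (3), an Ising term $J_zS_j^zS_{j+1}^z$ equals $-\frac{J_z}4(x_j+y_j-1)(x_{j+1}+y_{j+1}-1)$. It is a sum of four ferromagnetic couplings between pairs of occupations. The exponential of each multiplies the two linear coefficients of the corresponding two-variable polynomial by a common factor in $[0,1]$. By the classical Lee-Yang contraction lemma [20], this preserves the absence of zeros in the closed unit bidisc. These factors are therefore admissible too.

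### 4. Contraction and the gap

For a zero-free functional $\ell$ and any functional $\ell'$, let $\mathrm{osc}(\ell',\ell)$ be the diameter of the set

$$
\{\ell'(v)/\ell(v):v\in\mathcal T\}.
$$

A number $z$ lies outside this set exactly when $\ell'-z\ell$ is zero-free. Hence admissible operators cannot increase $\mathrm{osc}$.

Let $E_0$ be the lowest energy whose eigenspace overlaps the physical vacuum. Let $\psi_0$ be the projection of the vacuum onto that eigenspace. Take any eigenvector $\chi\perp\psi_0$ of $H$, with energy $E$ and definite $N_\uparrow,N_\downarrow$. Choose a spectator configuration $\mathcal S$ that makes $|\chi,\mathcal S\rangle$ balanced. Take $\mathcal S$ empty if $\chi$ is already balanced.

Consider

$$
\ell=\langle0|M,\qquad \ell'=\langle\chi,\mathcal S|M,
$$

where $M$ is any product of factors $e^{-\tau H_1}$, $e^{-\tau h_j}$, and $e^{-\tau g\mathcal N}$. All these factors are admissible and $\langle0|$ equals 1 on $\mathcal T$, so $\ell$ is zero-free. For $v,v'\in\mathcal T$, the function

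$$
G(\zeta)=\frac{\ell'(\zeta^{\mathcal N}v)}{\ell(\zeta^{\mathcal N}v)}-\frac{\ell'(\zeta^{\mathcal N}v')}{\ell(\zeta^{\mathcal N}v')}
$$

is holomorphic on the unit disc and bounded by $\mathrm{osc}(\ell',\ell)$.

Moreover, $G(0)=0$. If $\mathcal S$ is empty, both ratios at $\zeta=0$ equal $\langle\chi|M|0\rangle/\langle0|M|0\rangle$. Otherwise both vanish, because $M$ conserves $N_\uparrow$ and $N_\downarrow$.

By the Schwarz lemma, each factor $e^{-\tau g\mathcal N}$ therefore multiplies $\mathrm{osc}$ by at most $e^{-g\tau}$. Apply this to a Trotter product for $e^{-\beta H}$, clear denominators, and take the Trotter limit. With $M=e^{-\beta H}$, we obtain

$$
\big|\ell'(v)\ell(v')-\ell'(v')\ell(v)\big|\le C_\chi e^{-g\beta}\,\big|\ell(v)\ell(v')\big|,\tag{A5}
$$

where $C_\chi$ does not depend on $\beta$.

As $\beta\to\infty$,

$$
\ell'(v)=e^{-\beta E}\langle\chi,\mathcal S|v\rangle,\qquad \ell(v)=e^{-\beta E_0}\big(\langle\psi_0|v\rangle+o(1)\big).
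$$

The vectors $\psi_0$ and $|\chi,\mathcal S\rangle$ are linearly independent and lie in the span of $\mathcal T$. We can thus choose $v,v'$ such that

$$
\langle\chi,\mathcal S|v\rangle\langle\psi_0|v'\rangle\ne\langle\chi,\mathcal S|v'\rangle\langle\psi_0|v\rangle .
$$

The left side of Eq. (A5) is then asymptotic to a positive multiple of $e^{-\beta(E+E_0)}$. The right side is $O(e^{-\beta(g+2E_0)})$. Hence $E\ge E_0+g$.

Such eigenvectors $\chi$ span the orthogonal complement of $\psi_0$, which proves the Proposition. ∎

## Appendix B: Nearly decoupled dimers

We prove Theorem 2(c). Consider first one dimer with hopping $t>0$, and let $e_{xy}$ be the on-site energies in Eq. (2).

In the sector $N_\uparrow=N_\downarrow=1$, both sites carry the same pair $(x,y)$. After a choice of phases, the Hamiltonian is a $4\times4$ matrix with diagonal entries $2e_{xy}$ and entries $-t$ for flipping either $x$ or $y$. By the Perron-Frobenius theorem, its lowest eigenvalue is simple. It lies strictly below the lowest eigenvalue of every proper principal submatrix.

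In every other sector, at least one species cannot hop. The Hamiltonian there is the average of two proper principal submatrices of the same $4\times4$ matrix. For example, the sector $(x_1,x_2)=(1,0)$, $y_1=y_2=y$ has diagonal entries $e_{1y}+e_{0y}$. The lowest eigenvalue is a concave function of the matrix, so all these sectors lie strictly higher.

The dimer therefore has a unique ground state for all $\Delta$, $U$, and $b$. By compactness, its gap has a positive lower bound for $J\le t\le2J$ and $|\Delta|\le\Delta_++J$.

We now use Yarotsky's theorem [10]. Consider a spin system whose on-site terms have unique ground states and a common gap. Under finite-range perturbations of sufficiently small local norm, its ground state stays unique, with a gap $\Gamma>0$ independent of the volume.

Apply a Jordan-Wigner transformation to each species, choosing the closing bond to be a weak one, with hopping $t'=J(1-|\delta|)$. This gives four spin Hamiltonians, one for each choice of the two boundary signs. After folding the ring into a chain, the theorem applies to all four for small $t'$. By continuity in $t'$, their ground states have $N_\uparrow=N_\downarrow=L/2$.

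In each fermion-parity sector, $H$ agrees with one of these four Hamiltonians. They differ from each other by at most $4t'$ in norm. Thus $H$ has a unique ground state with $\Delta E\ge\Gamma-4t'$, uniformly in the twists. Choosing $\delta_0$ sufficiently close to 1 completes the proof. ∎

## References

[1] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

[2] Q. Niu and D. J. Thouless, J. Phys. A **17**, 2453 (1984).

[3] E. Bertok, F. Heidrich-Meisner, and A. A. Aligia, *Splitting of topological charge pumping in an interacting two-component fermionic Rice-Mele Hubbard model*, arXiv:2204.14144.

[4] M. J. Rice and E. J. Mele, Phys. Rev. Lett. **49**, 1455 (1982).

[5] A.-S. Walter *et al.*, Nat. Phys. **19**, 1471 (2023).

[6] K. Viebahn *et al.*, *Interactions enable Thouless pumping in a nonsliding lattice*, Phys. Rev. X **14**, 021049 (2024).

[7] M. Nakagawa, T. Yoshida, R. Peters, and N. Kawakami, Phys. Rev. B **98**, 115147 (2018).

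[8] A. Kumar, U. F. P. Seifert, E. Berg, and A. Rosch, *Spin-incoherent Mott-Thouless pumps*, arXiv:2607.27321.

[9] J. Argüello-Luengo *et al.*, *Stabilization of Hubbard-Thouless pumps through nonlocal fermionic repulsion*, arXiv:2308.13375.

[10] D. A. Yarotsky, J. Math. Phys. **45**, 2134 (2004). See also J. Henheik, S. Teufel, and T. Wessel, arXiv:2106.13780.

[11] W. De Roeck and M. Salmhofer, Commun. Math. Phys. **365**, 773 (2019).

[12] C. Rayudu, T. Misawa, A. Zhao, and J. Takahashi, *Lee-Yang theorem for fermions*, arXiv:2609.23942.

[13] C. Rayudu and J. Takahashi, *Spectral gap of Lee-Yang Hamiltonians*, arXiv:2607.10765.

[14] S. Bravyi, D. Gosset, Y. Liu, and B. Wong, *Efficient quantum algorithm for Heisenberg spin systems*, arXiv:2607.14401.

[15] S. Bachmann, A. Bols, W. De Roeck, and M. Fraas, *A many-body index for quantum charge transport*, Commun. Math. Phys. **375**, 1249 (2020).

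[16] S. Bachmann, W. De Roeck, M. Fraas, and M. Lange, *Exactness of linear response in the quantum Hall effect*, arXiv:2006.13301.

[17] H. H. Rugh, *Cones and gauges in complex spaces: spectral gaps and complex Perron-Frobenius theory*, arXiv:math/0610354.

[18] L. Dubois, *Projective metrics and contraction principles for complex cones*, arXiv:0811.2930.

[19] D. Wei, *Generators of stability-preserving semigroups, spectral gaps, and classical ground-state computation*, arXiv:2609.26802.

[20] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970).
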